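\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{cor}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calF}{\mathcal{F}}
\allowdisplaybreaks

\title{Tight Bounds for Greedy $k$-means++}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy $k$-means++ is a widely used seeding method for Lloyd's algorithm. In each iteration it draws $\ell$ candidates by $D^2$-sampling and keeps the one that lowers the $k$-means cost the most. Bhattacharya, Eube, R\"oglin and Schmidt proved that its expected approximation ratio can be $\Omega(\ell\log k)$. Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n} and T\v{e}tek raised this to $\Omega(\ell^3\log^3k/\log^2(\ell\log k))$ for $\ell\le k^{0.1}$ and proved an upper bound of $O(\ell^3\log^3k)$.

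We determine the worst-case ratio up to an absolute constant factor for all $k\ge3$ and all $\ell\ge2$. It is $\Theta(\ell^3\log^3(2k/\ell))$ for $\ell\le k$ and $\Theta(k^2\ell)$ for $\ell\ge k$. Our lower bound closes the gap for small $\ell$, and our upper bound improves the known one when $\ell\ge k^{1-o(1)}$. As an application, we show that moderately greedy $k$-means++ has ratio $\Theta(\ell^2\log k)$ for $2\le\ell\le\sqrt k$.
\end{abstract}

\section{Introduction}

Grouping data into clusters is a basic task of unsupervised learning, and the $k$-means problem is its most common formalization. Given a finite multiset $X\subset\RR^d$, one looks for a set $C\subset\RR^d$ of $k$ centers that minimizes
\[
  \Phi(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|^2 .
\]
We write $\OPT_k(X)$ for the minimum. In practice the problem is attacked with Lloyd's local search~\cite{L82}, whose outcome depends heavily on the initial centers. The $k$-means++ algorithm of Arthur and Vassilvitskii~\cite{AV07} chooses these centers one at a time by \emph{$D^2$-sampling}, which draws each point with probability proportional to its current cost. Its expected approximation ratio is $\Theta(\log k)$ in the worst case.

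Arthur and Vassilvitskii also reported better experimental results for a variant that draws $\ell$ candidates per iteration and keeps the best one, and they asked for its analysis. This is \emph{greedy $k$-means++} (Algorithm~\ref{alg:greedy}). With $\ell=\lfloor2+\ln k\rfloor$ it is the seeding used by scikit-learn (see~\cite{GORT23}).

\begin{algorithm}[h]
\caption{Greedy $k$-means++ seeding~\cite{AV07}}\label{alg:greedy}
\begin{algorithmic}[1]
\State Draw $c_1$ uniformly from $X$ and set $C_1=\{c_1\}$.
\For{$t=1$ to $k-1$}
  \State Draw candidates $x_1,\ldots,x_\ell$ independently, where $x$ has probability $\Phi(\{x\},C_t)/\Phi(X,C_t)$.
  \State Let $c_{t+1}$ be a candidate $x$ that minimizes $\Phi(X,C_t\cup\{x\})$, breaking ties arbitrarily.
  \State Set $C_{t+1}=C_t\cup\{c_{t+1}\}$.
\EndFor
\State Return $C_k$.
\end{algorithmic}
\end{algorithm}

Bhattacharya, Eube, R\"oglin and Schmidt~\cite{BERS20} showed that greediness hurts in the worst case: the expected ratio can be $\Omega(\min\{\ell\log k,k\})$. The best bounds so far are due to Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n} and T\v{e}tek~\cite{GORT23}. They proved an upper bound of $O(\ell^3\log^3k)$ and, for $2\le\ell\le k^{0.1}$, a lower bound of $\Omega(\ell^3\log^3k/\log^2(\ell\log k))$. This leaves a gap for small $\ell$, and a much larger one for large $\ell$.

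We close both gaps. With logarithms to base two, let
\[
 \Gamma(k,\ell)=\begin{cases}\ell^3\log^3(2k/\ell)&\text{if }\ell\le k,\\ k^2\ell&\text{if }\ell\ge k.\end{cases}
\]

\begin{restatable}{theorem}{thmLower}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. For all $k\ge3$ and $\ell\ge2$ there is a point set $X$ with $\OPT_k(X)>0$ on which greedy $k$-means++ satisfies
\[
  \Phi(X,C_k)\ge c_0\cdot\Gamma(k,\ell)\cdot\OPT_k(X)
\]
with probability at least $c_0$. For $k\ge432$ this remains true if Lloyd's algorithm is run on $C_k$.
\end{restatable}

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
For all $k,\ell\ge1$ and every point set $X$, greedy $k$-means++ satisfies
\[
  \E[\Phi(X,C_k)]\le O(\Gamma(k,\ell))\cdot\OPT_k(X).
\]
\end{restatable}

So the worst-case expected ratio is $\Theta(\Gamma(k,\ell))$ whenever $k\ge3$ and $\ell\ge2$. It is $\Theta(\log^3k)$ for $\ell=2$ and $\Theta(\log^6k)$ for the choice made in scikit-learn. The excluded cases are settled by~\cite{AV07}. For $\ell=1$ the algorithm is $k$-means++. For $k\le2$ at most the last iteration is greedy, which can only help, so the ratio is $\Theta(1)$. Our proofs also apply without change if $c_1$ is the best of $\ell$ uniform candidates, as in~\cite{GORT23}.

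The instance for Theorem~\ref{thm:lower} takes its architecture from~\cite{GORT23}. The run is split into phases at rapidly shrinking scales. In each phase, decoy points keep the algorithm from placing a good center in one particular cluster, although that cluster is sampled often. The phase ends when the algorithm steps down a ladder of points that leads towards the cluster. Eventually a light, bad point of the cluster is chosen, and a gadget that goes back to the simplex of~\cite{BERS20} amplifies the damage. The difficulty is to descend the ladder slowly. Insisting on exactly one rung in every phase requires a union bound over the phases and costs a logarithmic factor. Instead, we give the decoys slightly different values, so that more and more rungs become acceptable as a phase goes on. The greedy rule then imitates the decreasing thresholds of the Cayley--Moser stopping problem~\cite{M56}, and it uses up only $O(1)$ rungs per phase in expectation.

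The proof of Theorem~\ref{thm:upper} also follows the plan of~\cite{GORT23}: bound how often an optimal cluster is sampled before it receives a center, and insert this bound into the potential argument of Dasgupta~\cite{D13}. We give a short proof of a sharper bound for the first part. The second part needs a new argument when $\ell$ is large. We show that a second center in a cluster can be attractive and harmful at the same time only if it serves many points, and that these points made the cluster unlikely to be sampled in the first place.

\paragraph{Additional related work.}
The constant in the guarantee for $\ell=1$ was improved in~\cite{MRS20,KN26} and determined by Reddy~\cite{R26}. Hsu and Telgarsky~\cite{HT16} prove bicriteria guarantees for greedy selection, and Chen et al.~\cite{CIM25} study greedy $k$-means++ beyond the worst case. Bhattacharya et al.~\cite{BERS20} also introduced noisy $k$-means++ and proved an $O(\log^2k)$ bound for it. This was improved to $O(\log k)$ by Grunau, \"Oz\"udo\u{g}ru and Rozho\v{n}~\cite{GOR23}, and Shah~\cite{S26} showed that noise $\varepsilon$ costs only a factor $1+O(\varepsilon)$ over the classical guarantee. Our proofs do not rely on any of these results.

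\section{Lower Bound for Greedy \texorpdfstring{$k$}{k}-means++}\label{sec:lower}

Fix $\ell\ge2$. The construction has two integer parameters $\nu=4^s$ (with $s\ge0$) and $T\ge1$ such that
\begin{equation}\label{eq:param}
  T=\ell\nu\qquad\text{or}\qquad(\nu=1\text{ and }T\le\ell).
\end{equation}
In both cases $T\le\ell\nu$. Let $\alpha=1/(T\ell\nu)$ and $m=16^\nu$. For $0\le q\le s$ let $y_q=2^{\nu/2^q}$ and $J_q=y_q^4$, and for $q>s$ let $J_q=0$. Then $J_0=m$, and for $q\le s$ the number $y_q$ is a power of two with $y_q\ge2^{2^q}$ and $J_{q+1}\le y_q^2$. We first analyze an abstract game that models one phase, and then we realize it in Euclidean space.

\paragraph{A selection game.}
For $1\le i\le T$, \emph{game $i$} is played on a linearly ordered set of weighted items. The \emph{core items} are, from highest to lowest, an item $a$ of weight $\alpha$, the \emph{rungs} $r_i,r_{i-1},\ldots,r_1$ of weight $1/T$ each, and an item $\bot$ of weight $2$. Their total weight is $\omega_i=2+\alpha+i/T\in[2,4]$. Rung $r_j$ has \emph{depth} $i-j+1$, and it belongs to \emph{class} $q$ if its depth lies in $[4^q,4^{q+1})$. In addition there are $m$ \emph{decoys} of weight $\omega_i$ each. They are inserted into the order above $\bot$ so that every rung of class $q$ has exactly $J_q$ decoys below it. In particular, $a$ is the highest of all items.

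In each round, $\ell$ items are sampled independently with probabilities proportional to their weights, and the highest sample is selected. If it is a decoy, it is removed. Otherwise the game ends. The \emph{loss} $\Delta$ is $0$ if the game ends with $a$, the depth of the rung if it ends with a rung, and $i$ if it ends with $\bot$.

\begin{lemma}\label{lem:game}
There is an absolute constant $\kappa$ such that $\E[\Delta]\le\kappa$ and $\Pr[\Delta=0]\ge\frac1{240T}$ in every game $i$.
\end{lemma}
\begin{proof}
Divide all weights by $\omega_i$. Then each decoy has weight $1$, the core items have total weight $1$, and each rung has weight between $\frac1{4T}$ and $\frac1{2T}$. We use that $\sum_{j=x+1}^{2x}\frac1{j+1}\ge\frac13$ for integers $x\ge1$, and that $1-(1-x)^\ell\ge\ell x/2$ for $0\le x\le1/\ell$.

Fix $q\le s$ and write $y=y_q$. We claim that
\begin{equation}\label{eq:tail}
  \Pr[\Delta\ge4^{q+1}]\le5e^{-2^q/4}.
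\end{equation}
As $\Delta\le i$, we may assume $i\ge4^{q+1}$. Then class $q$ has $3\cdot4^q$ rungs, and $\Delta\ge4^{q+1}$ means that the game ends with a core item below class $q$. Call such core items \emph{low}.

Let $I$ consist of class $q$ and all items below it. Call a round \emph{relevant} if the selected item lies in $I$, which is the case exactly if all $\ell$ samples lie in $I$. Other rounds do not change $I$ and do not select a low item. Given the history and given that a round is relevant, its samples are independent and drawn proportionally to weight from what is left of $I$. A relevant round removes a decoy from $I$ or ends the game. So for each $j\le J_q$ there is at most one relevant round in which $I$ contains $j$ decoys. We call it round $(j)$. In this round the weight of $I$ is between $j$ and $j+1$.

For round $(j)$ to select a low item, one sample must be low, and each other sample must be low or one of the $J_{q+1}\le y^2$ lowest decoys. The probability that this happens for some $j>y^3$ is at most
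\begin{equation}\label{eq:early}
 \sum_{j>y^3}\frac\ell j\Big(\frac{y^2+1}{j}\Big)^{\ell-1}
 \le\frac{\ell}{\ell-1}\Big(\frac{y^2+1}{y^3}\Big)^{\ell-1}\le\frac4y\le4e^{-2^q/4},
\end{equation}
where we compared the sum with an integral and used $(y^2+1)/y^3\le2/y\le1$. For a round $(j)$ with $j\le y^3$ to take place at all, every sample of the rounds $(y^4),\ldots,(y^3+1)$ must miss class $q$. This has probability at most
\[
 \exp\Big(-\ell\cdot\frac{3\cdot4^q}{4T}\sum_{j=y^3+1}^{y^4}\frac1{j+1}\Big)
 \le\exp\Big(-\frac{4^q\ell\log y}{4T}\Big)=\exp\Big(-\frac{2^q\ell\nu}{4T}\Big)\le e^{-2^q/4}.
\]
This proves~\eqref{eq:tail}.

The core items below class $s$ have no decoy below them. Hence, given $\Delta\ge4^{s+1}$, the samples of the last round are independent and drawn proportionally to weight from these items. For $\Delta\ge4^{s+1}+d$ they must all miss the $d$ highest rungs among them. This has conditional probability at most $e^{-\ell d/(4T)}\le e^{-d/(4\nu)}$, and $\sum_{d\ge0}e^{-d/(4\nu)}\le1+4\nu\le3\cdot4^{s+1}$. Therefore
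\[
 \E[\Delta]=\sum_{d\ge1}\Pr[\Delta\ge d]\le3+\sum_{q=0}^s3\cdot4^{q+1}\Pr[\Delta\ge4^{q+1}]
 \le3+60\sum_{q=0}^\infty4^qe^{-2^q/4}=:\kappa<\infty .
\]

For the second statement, note that $a$ has weight at least $\alpha/4$ and is selected whenever it is sampled. So a round that is played with $j$ decoys in total selects $a$ with probability at least $\frac{\ell\alpha}{8(j+1)}$. If $\nu=1$, then $m=16$, and the first round alone gives $\Pr[\Delta=0]\ge\frac1{136T}$.

Otherwise $\nu\ge4$, $T=\ell\nu$ and $y_0\ge16$. Let $m'=m/2^{\nu/4}\ge y_0^3$ and consider the rounds with $j\in(m',m]$ decoys. Item $a$ and class $0$ have total weight at most $2/T$, and the estimate~\eqref{eq:early} with $y=y_0$ applies to all other core items. So the game ends in one of these rounds with probability at most
\[
  \sum_{j=m'+1}^m\frac{2\ell}{Tj}+\frac4{y_0}\le\frac2\nu\ln\frac m{m'}+\frac14=\frac{\ln2}2+\frac14\le0.6 .
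\]
Hence each of these rounds is played with probability at least $0.4$, and
\[
  \Pr[\Delta=0]\ge0.4\sum_{j=m'+1}^m\frac{\ell\alpha}{8(j+1)}\ge0.4\cdot\frac{\ell\alpha}8\cdot\frac\nu{12}=\frac1{240T}.\qedhere
\]
\end{proof}

We chain the games into a \emph{match} that starts with game $T$. If game $i$ has loss $0$, the match is won. If it has loss $i$, the match is lost. Otherwise the match continues with game $i-\Delta$. In other words, selecting $r_j$ with $j\ge2$ leads to game $j-1$.

\begin{cor}\label{cor:match}
The match is won with probability at least $1/(1+240\kappa)$.
\end{cor}
\begin{proof}
Let $\pi$ be the winning probability and $G\le T$ the number of games played. By Lemma~\ref{lem:game}, we have $\pi\ge\E[G]/(240T)$, and the expected sum of all losses is at most $\kappa\E[G]$. In a lost match the losses sum to $T$. Thus $(1-\pi)T\le\kappa\E[G]\le240\kappa T\pi$.
\end{proof}

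\paragraph{The instance.}
Assume $k\ge27Tm$. Let $M=k-2-T(m+2)\ge25Tm$ and $D=\sqrt{MT}$. We describe $k+1$ locations with rational weights. Multiplying by a common denominator turns the weights into multiplicities. Let $B$ be a large integer, $L_1=B$ and $L_{i+1}=B^3L_i^2$. Until the end of the proof of Lemma~\ref{lem:instance}, asymptotic notation refers to $B\to\infty$ with all other parameters fixed. We use orthonormal vectors $e_0$ and $e_1$, and one further orthonormal vector $e_x$ for each tip and each decoy $x$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
 name & position & weight\\\hline
 base $b$ & $0$ & $1$\\
 bad point $a$ & $e_0$ & $\alpha$\\
 $M$ tips $v$ & $D(2e_v-e_0)$ & $1/M$\\
 rungs $r_i$, $1\le i\le T$ & $L_ie_1+\frac i{T+1}e_0$ & $1/T$\\
 root $r_{T+1}$ & $L_{T+1}e_1$ & $B$\\
 magnets $f_i$, $1\le i\le T$ & $B^2L_i^2e_0$ & $1/B$\\
 decoys $z\in Z_i$, where $|Z_i|=m$, $1\le i\le T$ & $r_{T+1}+\delta_ze_z$ & $1$
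\end{tabular}
\end{center}
Placing a center at every location except $a$ shows that $\OPT_k(X)\le\alpha$.

It remains to choose the numbers $\delta_z>0$. For $1\le i\le T$, let $Q_i$ consist of $a$, $b$, the tips and $r_1,\ldots,r_i$. Its weight is $\omega_i$. Let
\[
  N_i=Q_i\cup\{f_1,\ldots,f_i\},\qquad A_i=\{r_{i+1},\ldots,r_{T+1}\}\cup\{f_{i+1},\ldots,f_T\},
\]
and for $x\in Q_i$ let $\gamma_i(x)=\Phi(N_i,A_i)-\Phi(N_i,\{x\})$, where costs are weighted. All points of $N_i$ have norm $O(L_{i+1}/B)$, and the smallest norm in $A_i$ is $(1+o(1))L_{i+1}$. So every point of $N_i$ has distance $(1+o(1))L_{i+1}$ from $A_i$, and $\gamma_i(x)=(1+o(1))\,\omega_iL_{i+1}^2$.

The magnets determine the order of these values. The weighted sum of the points of $N_i$ is $\beta_ie_0+O(L_i)$, where $\beta_i=\sum_{j\le i}BL_j^2\ge BL_i^2$. Every $x\in Q_i$ has norm $O(L_i)$. Expanding the squares in $\Phi(N_i,\{x\})$ gives
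\[
  \gamma_i(x)=\gamma_i(b)+2\beta_i\langle x,e_0\rangle+O(L_i^2).
\]
For large $B$ it follows that $\gamma_i(a)>\gamma_i(r_i)>\dots>\gamma_i(r_1)>\gamma_i(b)>\gamma_i(v)$ for every tip $v$. We choose the numbers $\delta_z^2$, $z\in Z_i$, distinct and strictly between $\gamma_i(b)$ and $\gamma_i(r_i)$, so that they are strictly interleaved with the values $\gamma_i(r_j)$ in the same way as the decoys and rungs of game $i$. Then $\delta_z^2=(1+o(1))\,\omega_iL_{i+1}^2$.

\begin{lemma}\label{lem:instance}
Assume~\eqref{eq:param} and $k\ge27Tm$, and let $B$ be large enough. With probability at least $\frac1{20(1+240\kappa)}$, the centers chosen by greedy $k$-means++ have cost at least $4T^2\ell\nu\cdot\OPT_k(X)$, both before and after running Lloyd's algorithm.
\end{lemma}
\begin{proof}
The \emph{gain} of a point is the decrease in cost that results from making it a center. The first center is the root with probability $1-o(1)$. For a decoy $z$ and any other location $x$ we have $\|x-z\|^2=\|x-r_{T+1}\|^2+\delta_z^2$. So from now on a decoy that is not a center has cost and gain exactly $\delta_z^2$, and it has no influence on the cost or gain of any other point.

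\emph{The phases.} The algorithm is in \emph{phase $i$} if its centers are $A_i\cup Z_{i+1}\cup\dots\cup Z_T$ together with a subset of $Z_i$. The phase \emph{starts} when this subset is empty. Thus phase $T$ starts after the first iteration. Throughout phase $i$, a point $x\in Q_i$ has gain $\gamma_i(x)$, because it would serve all of $N_i$. Its cost is $(1+o(1))L_{i+1}^2$ times its weight. The magnets $f_1,\ldots,f_i$ and the decoys in $Z_1\cup\dots\cup Z_{i-1}$ have total cost $o(L_{i+1}^2)$. Identify $b$ and the tips with the item $\bot$. Then the gains are ordered as in game $i$, and the sampling probabilities are those of game $i$ up to $o(1)$.

\emph{Between the phases.} By considering the distance to the nearest other location, we see that a location that is not a center always has cost
\begin{equation}\label{eq:iso}
 \Omega(L_j^2)\text{ if it is the rung }r_j,\qquad\Omega(B^3L_j^4)\text{ if it is }f_j,\qquad\Omega(L_{j+1}^2)\text{ if it lies in }Z_j .
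\end{equation}
Suppose that a phase ends with the choice of $r_j$, where $j\ge2$. Then $N_{j-1}\cup Z_1\cup\dots\cup Z_{j-1}$ has total cost $O(L_j^2)$. By~\eqref{eq:iso}, every other location costs $\Omega(BL_j^2)$ as long as it is not a center. With probability $1-o(1)$, all candidates therefore come from these other locations until none is left, and at that moment phase $j-1$ starts. Similarly, if a phase ends with the choice of $a$, then $b$ and the tips have total cost $O(1)$, while every other location costs $\Omega(B)$ as long as it is not a center.

There are only $k$ iterations, so the errors add up to $o(1)$. By Corollary~\ref{cor:match}, with probability at least $\frac1{1+240\kappa}-o(1)$ the algorithm reaches the state in which the centers are all locations except $b$ and the tips.

\emph{The last $M$ iterations.} In this state $b$ has cost $1$. A tip has squared distance $5D^2$ from $b$, squared distance $5D^2+2D+1\le8D^2$ from $a$, and squared distance $8D^2$ from every other tip. So choosing a tip changes no other cost, and both the cost and the gain of a tip are at most $8D^2/M=8T$. When $j$ tips are left, the gain of $b$ is $1+j(2D+1)/M$, which exceeds $8T$ for $j\ge4D$. Each candidate is $b$ with probability at least $1/(9Tj)$. Since
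\[
  \sum_{j=\lceil4D\rceil}^M\frac1j\ge\ln\frac M{5D}=\frac12\ln\frac M{25T}\ge\frac12\ln m\ge\nu,
\]
the point $b$ becomes a center with probability at least $1-e^{-\ell\nu/(9T)}\ge1-e^{-1/9}\ge0.1$.

In that case exactly one tip $v$ is left without a center, and the cost is $5D^2/M=5T$. Lloyd's algorithm moves the center at $b$ to the mean $v/(M+1)$ of the cluster $\{b,v\}$. This mean has squared distance at most $5T/M<1$ from $b$, and it is closer to $v$ than $b$ is. So no assignment changes, and Lloyd's algorithm stops with cost $5TM/(M+1)\ge4T$. Finally, $4T=4T^2\ell\nu\cdot\alpha\ge4T^2\ell\nu\cdot\OPT_k(X)$.
\end{proof}

\thmLower*
\begin{proof}
If $k\ge432\ell$, let $\nu$ be the largest power of $4$ with $27\ell\nu16^\nu\le k$, and let $T=\ell\nu$. By maximality $k/\ell<108\nu16^{4\nu}$, so $\nu=\Omega(\log(2k/\ell))$. Lemma~\ref{lem:instance} gives the ratio $4\ell^3\nu^3=\Omega(\Gamma(k,\ell))$.

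If $432\le k<432\ell$, then $\Gamma(k,\ell)=O(k^2\ell)$. Lemma~\ref{lem:instance} with $\nu=1$ and $T=\lfloor k/432\rfloor\le\ell$ gives the ratio $4T^2\ell=\Omega(k^2\ell)$.

If $3\le k<432$, then $\Gamma(k,\ell)=O(\ell)$, and we adapt the three-point example from~\cite{BERS20}. On the real line, put weights $1,\frac1\ell,1$ at $-1,0,1$, and weight $B$ at each of $B,2B,\ldots,(k-2)B$. The optimal cost is at most $1/\ell$. As $B\to\infty$, the first $k-2$ centers are the heavy points with probability $1-o(1)$, since a missing heavy point costs at least $B^3$ and the light points cost $O(B^2)$. In the next iteration, $0$ is a candidate with probability $1-(1-\frac1{2\ell+1})^\ell-o(1)\ge1-e^{-1/3}-o(1)$. It is then chosen, because it leaves cost $2$ while $\pm1$ leaves cost $4+1/\ell$. After that the final cost is $1$.
\end{proof}

\section{Analysis of Greedy \texorpdfstring{$k$}{k}-means++ Seeding}\label{sec:upper}

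We now prove Theorem~\ref{thm:upper}. We assume that $X$ has more than $k$ distinct locations, as otherwise the algorithm reaches cost $0$ and can stop. \emph{Time $t$} is the moment when $t$ centers have been chosen, and $\calF_t$ is the history up to then. For $t\ge1$, let $d_t(x)$ be the distance from $x$ to $C_t$, let $\Phi_t(Y)=\Phi(Y,C_t)$ and $\Phi_t=\Phi_t(X)$, and let $g_t(x)=\Phi_t-\Phi(X,C_t\cup\{x\})$ be the gain of $x$. By a union bound over the candidates,
\begin{equation}\label{eq:union}
  \Pr[c_{t+1}=x\mid\calF_t]\le\ell\,d_t(x)^2/\Phi_t .
\end{equation}

Write $\OPT=\OPT_k(X)$ and $H_k=\sum_{j=1}^k1/j$. Fix an optimal partition of $X$ into $k$ nonempty clusters. When a cluster $K$ is under discussion, $\mu$ denotes its mean and $R_t=d_t(\mu)$. We use the standard identity
\begin{equation}\label{eq:mean}
  \Phi(K,\{z\})=\OPT_1(K)+|K|\cdot\|z-\mu\|^2\qquad(z\in\RR^d).
\end{equation}
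At time $t\ge1$, the cluster $K$ is \emph{covered} if it contains one of $c_1,\ldots,c_t$, it is \emph{far} if $|K|R_t^2>512\,\OPT_1(K)$, and it is \emph{open} if it is far and not covered. At time $0$ all clusters count as open. A cluster that is not far at some time is never far again. We set
\[
  h_0(K)=\frac{|K|}{|X|},\qquad h_t(K)=\begin{cases}|K|R_t^2/\Phi_t&\text{if $K$ is open at time $t\ge1$,}\\0&\text{if $K$ is not open at time $t\ge1$.}\end{cases}
\]
By the next lemma, $h_t(K)$ is up to a constant factor the probability that a given candidate comes from the open cluster $K$. In particular $h_t(K)\le3$. The central quantity of the analysis is
\[
  S=\max\Big\{1,\ \max_K\ \E\Big[\sum_{t=0}^{k-1}h_t(K)\Big]\Big\}\le3k .
\]

\begin{lemma}\label{lem:basic}
Let $K$ be a cluster and $t\ge1$.
\begin{enumerate}
\item[(a)] If $K$ is not far, then $\Phi_t(K)\le513\,\OPT_1(K)$.
\item[(b)] If $K$ is far, then $\frac13|K|R_t^2\le\Phi_t(K)\le2|K|R_t^2$. Moreover, the set $K'=\{x\in K:\|x-\mu\|\le R_t/16\}$ satisfies $|K'|\ge|K|/2$, $\Phi_t(K')\ge\Phi_t(K)/3$, and $g_t(x)\ge\Phi_t(K)/3$ for all $x\in K'$.
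\item[(c)] $\sum_{x\in K}d_t(x)^2\min\{R_t,\|x-\mu\|\}^2\le4R_t^2\,\OPT_1(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:mean}, $\Phi_t(K)\le\OPT_1(K)+|K|R_t^2$. This gives (a), and it gives $\Phi_t(K)\le\frac{513}{512}|K|R_t^2$ if $K$ is far. In that case Markov's inequality yields $|K\setminus K'|\le256\,\OPT_1(K)/R_t^2\le|K|/2$. A center in $K'$ lowers the distance of every point of $K'$ from at least $15R_t/16$ to at most $2R_t/16$. So both its gain and $\Phi_t(K')$ are at least $\frac{221}{512}|K|R_t^2$, and (b) follows. For (c), note that $d_t(x)\le2\max\{R_t,\|x-\mu\|\}$, so the term for $x$ is at most $4R_t^2\|x-\mu\|^2$.
\end{proof}

We first bound the cost $V_t$ of the clusters that are not open at time $t$. If $K$ gets covered, let $\sigma=\sigma(K)$ be the time such that $c_{\sigma+1}$ is the first center in $K$. Set $\Lambda(K)=|K|R_{\sigma+1}^2$ if $\sigma$ exists and $K$ is open at time $\sigma$, and $\Lambda(K)=0$ otherwise.

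\begin{lemma}\label{lem:covered}
For every cluster $K$ and $0\le t<k$,
\begin{equation}\label{eq:cover}
  \E[\mathbf 1_{\sigma=t}\,\Lambda(K)\mid\calF_t]\le4\ell\,h_t(K)\,\OPT_1(K).
\end{equation}
Furthermore, $\E[V_t]\le517\,\ell S\cdot\OPT$ for $1\le t\le k$.
\end{lemma}
\begin{proof}
For $t=0$, each point is chosen with probability at most $\ell/|X|$, which gives~\eqref{eq:cover}. Let $t\ge1$. If $K$ is not open, both sides vanish. Otherwise, $c_{t+1}=x$ implies $R_{t+1}=\min\{R_t,\|x-\mu\|\}$, and~\eqref{eq:cover} follows from~\eqref{eq:union} and Lemma~\ref{lem:basic}(c).

Summing over $t$ gives $\E[\Lambda(K)]\le4\ell S\,\OPT_1(K)$. A cluster that is covered and far at time $t$ was open at time $\sigma$, so its cost is at most $\OPT_1(K)+\Lambda(K)$. Together with Lemma~\ref{lem:basic}(a), this shows $V_t\le513\,\OPT+\sum_K\Lambda(K)$.
\end{proof}

To handle the open clusters, we adapt the potential argument of~\cite{D13}, as is also done in~\cite{BERS20,GORT23}. Let $u_t\ge k-t$ be the number of uncovered clusters at time $t$. Iteration $t+1$ is \emph{wasted} if $c_{t+1}$ lies in a cluster that is already covered at time $t$. Let $W_{t+1}$ be the indicator of this event, and let
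\[
  \Psi=\sum_{t=1}^{k-1}W_{t+1}\cdot\frac{\Phi_t}{u_t}.
\]

\begin{lemma}\label{lem:potential}
$\E[\Phi_k]\le\E[\Psi]+O(\ell SH_k)\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $w_t=u_t-(k-t)$ be the number of wasted iterations up to time $t$, and let $\theta_t=w_t/u_t$, with the convention $0/0=0$. Then $\theta_1=0$. At the end, either $\theta_k=1$ or all clusters are covered. Hence $\Phi_k\le\theta_k\Phi_k+V_k$.

Fix $1\le t<k$. Then $w_t\le u_t-1$, so $\theta'=w_t/(u_t-1)$ lies in $[0,1]$, and $\theta'=\theta_t+\theta'/u_t$. If iteration $t+1$ is not wasted, then $\theta_{t+1}=\theta'$. Otherwise $\theta_{t+1}=\theta_t+1/u_t\le\theta'+1/u_t$. In both cases
\begin{equation}\label{eq:step}
  \theta_{t+1}\Phi_{t+1}\le\theta_t\Phi_t+\theta'\Big(\frac{\Phi_t}{u_t}-g_t(c_{t+1})\Big)+W_{t+1}\frac{\Phi_t}{u_t}.
\end{equation}
The gain of $c_{t+1}$ is at least the gain of the first candidate. For $x\in K$, identity~\eqref{eq:mean} gives $g_t(x)\ge\Phi_t(K)-\OPT_1(K)-|K|\min\{R_t,\|x-\mu\|\}^2$. With Lemma~\ref{lem:basic}(b) and (c) we obtain
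\[
 \E[g_t(c_{t+1})\mid\calF_t]\ge\sum_{K\text{ open}}\Big(\frac{\Phi_t(K)^2}{\Phi_t}-6h_t(K)\OPT_1(K)\Big).
\]
There are at most $u_t$ open clusters, so by Cauchy--Schwarz $\sum_{K\text{ open}}\Phi_t(K)^2\ge(\Phi_t-V_t)^2/u_t\ge\Phi_t(\Phi_t-2V_t)/u_t$. Thus the middle term on the right of~\eqref{eq:step} has conditional expectation at most $2V_t/(k-t)+6\sum_Kh_t(K)\OPT_1(K)$. Now sum~\eqref{eq:step} over $t$, take expectations, and apply Lemma~\ref{lem:covered} and the definition of $S$.
\end{proof}

Applying~\eqref{eq:union} directly gives $\E[\Psi]=O(\ell^2SH_k)\cdot\OPT$. This is too weak for large $\ell$, and the next lemma refines it. Terms with $h_t(K)=0$ are read as $0$.

\begin{lemma}\label{lem:wasted}
We have
\[
 \E[\Psi]\le O(\ell SH_k)\cdot\OPT+O(\ell^2)\sum_K\OPT_1(K)\cdot\E\Big[\sum_{t=0}^{k-1}h_t(K)\ln\Big(1+\frac k{\ell h_t(K)}\Big)\Big].
\]
\end{lemma}
\begin{proof}
Consider a wasted iteration $t+1$, and let $K$ be the cluster that contains $c=c_{t+1}$. The iteration has \emph{type 1} if $K$ is not far at time $t$ or $\|c-\mu\|>R_t/2$. It has \emph{type 2} if $g_t(c)<\Phi_t/(12u_t)$. It has \emph{type 3} if it has neither of these types. We bound the contribution of each type to $\Psi$.

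\emph{Type 1.} A point $x\in K$ with $\|x-\mu\|>R_t/2$ has $d_t(x)\le3\|x-\mu\|$. Together with Lemma~\ref{lem:basic}(a), this shows that the points that can cause type 1 have total cost at most $513\,\OPT$. By~\eqref{eq:union}, the expected contribution is at most $513\,\ell H_k\cdot\OPT$.

\emph{Type 2.} We show that, given $\calF_t$, this type has probability at most $12V_t/\Phi_t$. This is trivial if $V_t\ge\Phi_t/2$. Otherwise, the open clusters of cost at least $\Phi_t/(4u_t)$ have total cost at least $\Phi_t/4$. By Lemma~\ref{lem:basic}(b), each candidate then has gain at least $\Phi_t/(12u_t)$ with probability at least $1/12$. For type 2, one candidate must lie in a covered cluster and all others must have gain below this threshold. This has probability at most $\ell(11/12)^{\ell-1}V_t/\Phi_t\le12V_t/\Phi_t$. By Lemma~\ref{lem:covered}, the expected contribution is $O(\ell SH_k)\cdot\OPT$.

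\emph{Type 3.} Fix a cluster $K$. It can have iterations of this type only if $\sigma$ exists and $K$ is open at time $\sigma$. Condition on such a history up to time $\sigma+1$. This fixes $h=h_\sigma(K)>0$ and $\Lambda=\Lambda(K)$.

Consider an iteration $t+1$ of type 3 with $c\in K$, and let $Y=\{y\in X:\|y-c\|<d_t(y)\}$ be the set of points that $c$ takes over. We claim that $|Y|\le16|K|/h$. If $\sigma=0$, this holds because $|X|=|K|/h$. If $\sigma\ge1$, then $\|c-\mu\|\le R_t/2\le R_\sigma/2$, and every $y\in Y$ satisfies
\[
  R_\sigma/2\le d_\sigma(c)\le\|c-y\|+d_\sigma(y)\le2d_\sigma(y).
\]
So $\Phi_\sigma\ge|Y|R_\sigma^2/16$, which is the claim. For $y\in Y$ we also have $d_t(y)-\|y-c\|\le d_t(c)\le3R_t/2$. By Cauchy--Schwarz,
\[
 \frac{\Phi_t}{12u_t}\le g_t(c)=\sum_{y\in Y}\big(d_t(y)^2-\|y-c\|^2\big)\le3R_t\sum_{y\in Y}d_t(y)\le3R_t\sqrt{|Y|\Phi_t}\le12\sqrt{\frac{|K|R_t^2\,\Phi_t}h},
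\]
and therefore
\begin{equation}\label{eq:damage}
  \frac{\Phi_t}{u_t}\le12^4\cdot\frac{u_t}h\cdot|K|R_t^2 .
\end{equation}
Each iteration of type 3 in $K$ at least halves $R_t$. So the values $|K|R_t^2$ of all these iterations sum to at most $\frac43\Lambda$. By~\eqref{eq:damage}, those with $u_t\le\ell h$ contribute $O(\Lambda\min\{\ell,k/h\})$ in total.

Iterations with $u_t>\ell h$ exist only if $\ell h<k$. By~\eqref{eq:union} and Lemma~\ref{lem:basic}(b), given $\calF_t$, iteration $t+1$ has type 3 in $K$ with probability at most $2\ell\Lambda/\Phi_t$. So the expected contribution of these iterations is at most
\[
  2\ell\Lambda\sum_{j=1}^k\frac1{\max\{j,\ell h\}}\le2\ell\Lambda\int_0^k\frac{dx}{\max\{x,\ell h\}}=2\ell\Lambda\Big(1+\ln\frac k{\ell h}\Big).
\]
Both bounds are $O\big(\ell\Lambda\ln(1+\frac k{\ell h})\big)$. To remove the conditioning, we sum over the possible values $t$ of $\sigma$ and apply~\eqref{eq:cover}, using that $h_t(K)$ is determined by $\calF_t$. Summing over $K$ completes the proof.
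\end{proof}

The last ingredient is a better bound on $S$. It sharpens the bound of~\cite{GORT23} that a cluster is sampled $O(\ell^2\log^2k)$ times in expectation before it is covered or cheap. We prove it after deriving the theorem.

\begin{restatable}{lemma}{lemHits}\label{lem:hits}
If $\ell\le k$, then $S=O(\ell\log^2(2k/\ell))$.
\end{restatable}

\thmUpper*
\begin{proof}
We combine Lemmas~\ref{lem:potential} and~\ref{lem:wasted}. If $\ell\ge k$, we use $S\le3k$ and $h\ln(1+\frac k{\ell h})\le\frac k\ell$. The ratio is then $O(\ell kH_k+\ell^2\cdot k\cdot k/\ell)=O(k^2\ell)$.

If $\ell\le k$, let $\lambda=\log(2k/\ell)\ge1$. For $x,y\ge0$ we have $\ln(1+xy)\le\ln(1+x)+y$. With $x=k^2/\ell^2$ and $y=\ell/(kh)$ this gives
\[
  h\ln\Big(1+\frac k{\ell h}\Big)\le2\lambda h+\frac\ell k .
\]
So the ratio is $O(\ell SH_k+\ell^2\lambda S+\ell^3)$. Since $H_k=O(\lambda+\log\ell)=O(\ell\lambda)$, and $S=O(\ell\lambda^2)$ by Lemma~\ref{lem:hits}, this is $O(\ell^3\lambda^3)$.
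\end{proof}

It remains to bound $S$. As in~\cite{GORT23}, we measure progress by the number of points in a shrinking ball around $\mu$. We also use their observation that either the candidates near $\mu$ win or the total cost drops quickly. To replace $\log k$ by $\log(2k/\ell)$, we cut off the epochs of the analysis after about $k/\ell$ iterations.

\lemHits*
\begin{proof}
Fix a cluster $K$, and let $\tau=\lceil k/\ell\rceil$ and $L=2+\ln\tau$. The times $t\in\{1,\ldots,k-1\}$ at which $K$ is open form an initial interval, which we split into consecutive \emph{epochs}. For an epoch that starts at time $t_0$, let $r=R_{t_0}>0$ and
\[
  N=\{x\in X:\|x-\mu\|\le r/4\},\quad N'=\{x\in X:\|x-\mu\|\le r/16\},\quad n=|N|,\quad n'=|N'|.
\]
By Lemma~\ref{lem:basic}(b), $n\ge n'\ge|K|/2$. The last time of the epoch is the first $t\ge t_0$ such that $c_{t+1}\in N$, or $t=t_0+\tau-1$, or $t$ is the end of the interval. In the first case the epoch is \emph{successful}.

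\emph{One epoch.} Let $\gamma=5n'r^2/256$. At every time $t$ of the epoch we have $R_t>r/4$. So the points of $N'$ have distance at least $3r/16$ from $C_t$, and at most $2r/16$ from each other. Hence $\Phi_t(N')\ge\gamma$, and $g_t(x)\ge\gamma$ for all $x\in N'$. We claim that
\begin{equation}\label{eq:epoch}
  \E\Big[\sum_{t\text{ in the epoch}}\frac\gamma{\Phi_t}\Bigm|\calF_{t_0}\Big]\le L .
\end{equation}
Let $P_t=1+\ln(\Phi_t/\gamma)\ge1$ during the epoch and $P_t=0$ after it. This sequence never increases. Fix a time $t$ in the epoch, and condition on $\calF_t$ and on the candidates $x_2,\ldots,x_\ell$. If one of them has gain at least $\gamma$, then $\Phi_{t+1}\le\Phi_t-\gamma$, so $P_t-P_{t+1}\ge\gamma/\Phi_t$ whether or not the epoch ends. Otherwise $x_1$ is chosen whenever it lies in $N'$. This has probability at least $\gamma/\Phi_t$, and then the epoch ends and $P_t-P_{t+1}\ge1$. In both cases the expected decrease is at least $\gamma/\Phi_t$. At the first time with $\Phi_t\le\tau\gamma$ we have $P_t\le1+\ln\tau$, so the times from then on contribute at most $1+\ln\tau$ to~\eqref{eq:epoch}. There are at most $\tau$ earlier times, and each contributes at most $1/\tau$. This proves~\eqref{eq:epoch}.

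During the epoch, $h_t(K)\le|K|r^2/\Phi_t\le52\frac{|K|}{n'}\cdot\frac\gamma{\Phi_t}$. Numbering the epochs by $e$, we conclude that
\begin{equation}\label{eq:sumepochs}
  \E\Big[\sum_{t=1}^{k-1}h_t(K)\Big]\le52L\cdot\E\Big[\sum_e\frac{|K|}{n'_e}\Big].
\end{equation}

\emph{Good epochs.} Let $\varepsilon=1/(320\ell L)$. Call $x\in N$ \emph{outer} if more than $(1-\varepsilon)n$ points of $N$ are strictly closer to $\mu$ than $x$. By considering an outer point closest to $\mu$, we see that there are at most $\varepsilon n$ outer points. Each of them has cost at most $(5r/4)^2$. Call the epoch \emph{good} if $n'<n/2$ or if $c_{t+1}$ is not outer for any time $t$ of the epoch. If $n'\ge n/2$, the outer points have total cost at most $2\varepsilon n'(5r/4)^2=160\varepsilon\gamma$. By~\eqref{eq:union} and~\eqref{eq:epoch}, one of them is chosen during the epoch with probability at most $160\varepsilon\ell L=1/2$. So, given the history at its start, every epoch is good with probability at least $1/2$. As this history determines $n'_e$,
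\begin{equation}\label{eq:good}
  \E\Big[\sum_e\frac{|K|}{n'_e}\Big]\le2\,\E\Big[\sum_{e\text{ good}}\frac{|K|}{n'_e}\Big].
\end{equation}

We bound the last sum in every run. An unsuccessful epoch other than the last one has length $\tau$. So at most $\ell+1$ epochs are unsuccessful or last, and each contributes at most $2$. Let $e$ be any other good epoch, and let $c\in N$ be the center that ends it. The next epoch has $0<r_{e+1}\le\|c-\mu\|\le r_e/4$. Hence its set $N$ is contained in the set $N'$ of epoch $e$, and it contains only points strictly closer to $\mu$ than $c$. If $n'_e<n_e/2$, we use $n_{e+1}\le n'_e$. Otherwise $c$ is not outer, and we use $n_{e+1}\le(1-\varepsilon)n_e$ and $n_e\le2n'_e$. In both cases
\[
  \frac1{n_{e+1}}-\frac1{n_e}\ge\frac\varepsilon{2n'_e}.
\]
The sequence $1/n_e$ is nondecreasing and bounded by $2/|K|$, so these epochs contribute at most $4/\varepsilon$ in total. With~\eqref{eq:sumepochs}, \eqref{eq:good} and $h_0(K)\le1$, we get
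\[
  S\le1+104L\,\big(2(\ell+1)+1280\ell L\big)=O(\ell\log^2(2k/\ell)).\qedhere
\]
\end{proof}

\subsection{Application to Not So Greedy \texorpdfstring{$k$}{k}-means++}

\emph{Moderately greedy $k$-means++} draws, in each iteration after the first, a single candidate with probability $p$ and $\ell$ candidates otherwise. It was proposed in~\cite{BERS20}, with a guarantee of $O(\ell^3\log^2k)$ for constant $p$ and large $k$. Our arguments determine its ratio as well.

\begin{cor}
For $k\ge2$ and $0<p\le1$, moderately greedy $k$-means++ has expected approximation ratio $O(\ell^2\log(k)/p)$. For constant $p\in(0,1)$ and $2\le\ell\le\sqrt k$, its worst-case expected ratio is $\Theta(\ell^2\log k)$.
\end{cor}
\begin{proof}
The one-step estimates behind Lemmas~\ref{lem:covered}--\ref{lem:wasted} hold both for one candidate and for $\ell$ candidates, so these lemmas remain valid. By Lemma~\ref{lem:basic}(b), a cluster that is open at time $t\ge1$ gets covered in the next iteration with probability at least $p\,h_t(K)/3$. This happens at most once, so $S\le1+3/p$. The upper bound now follows from $h\ln(1+\frac k{\ell h})\le h\ln(1+k^2)+\frac1k$.

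For the lower bound we may assume that $k$ is large. Take the instance of Section~\ref{sec:lower} with $T=\nu=1$, so that $\alpha=1/\ell$ and $M=k-20$, but set $D=\sqrt{M\rho}$ with $\rho=\ell\ln k$. We follow the proof of Lemma~\ref{lem:instance}. With probability at least $(1-p)/136-o(1)$ as $B\to\infty$, the first two centers are the root and $a$, and they are followed by all other locations except $b$ and the tips. Each tip now costs at most $8\rho$. When $j\ge4D$ tips are left, $b$ is chosen with probability at least $(1-p)\ell/(18\rho j)$. These bounds sum to at least $\frac{1-p}{36\ln k}\ln\frac M{25\rho}=\Omega(1)$. So with constant probability the final cost is $5\rho\ge5\ell^2\ln(k)\cdot\OPT_k(X)$.
\end{proof}

\section{Conclusions and Open Problems}

We have determined the worst-case expected approximation ratio of greedy $k$-means++ up to a constant factor for every $k$ and $\ell$. We made no attempt to optimize the constants, and they are far apart. Our hard instances have dimension $\Theta(k)$, and their distances and multiplicities vary over an enormous range. It remains open how large the ratio can be in fixed dimension, or when the number of points and the ratio between the largest and smallest distance are polynomial in $k$.

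\end{document}
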